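\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\fraka}{\mathfrak{a}}
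\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\Good}{\frakX^\bullet_\calF(M)}

\title{Deformations of Symplectic Foliations via Cartan Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geudens, Tortorella and Zambon attached to a symplectic foliation a cubic $L_\infty$-algebra whose small Maurer--Cartan elements parametrize the nearby symplectic foliations. We give a short, self-contained proof of their theorem that uses no Dirac geometry. The elements of this algebra act on differential forms as first order operators, and its multibrackets are iterated commutators with a twisted de Rham differential. The Maurer--Cartan equation then becomes the Frobenius condition for a distribution, together with the closedness of a two-form along it.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
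\tableofcontents

\section*{Introduction}

A symplectic foliation $(\calF,\omega)$ on a manifold $M$ has symplectic leaves of a fixed dimension $2k$, and it is encoded by a Poisson structure $\Pi$ of constant rank $2k$. To deform it, one has to preserve both the rank of $\Pi$ and the equation $[\Pi,\Pi]_{\sf SN}=0$. This problem was solved by Geudens, Tortorella and Zambon~\cite{GTZ}, and the purpose of this paper is to give a simpler proof of their result.

\bigskip
\paragraph{\bf The parametrization of nearby symplectic foliations}
Choose a complement $G$ to $T\calF$. From this choice, the authors of~\cite{GTZ} build three explicit multibrackets $\frakl^G_1,\frakl^G_2,\frakl^G_3$, a neighborhood $\calI_\gamma$ of the zero section of $\wedge^2TM$, and a map $\exp_G\colon\calI_\gamma\to\wedge^2TM$. They also single out the space $\Good$ of \emph{good} multivector fields, those with at most one leg in $G$. All of these are recalled in \S\ref{sec:setup}. We prove the following (see Thm.~\ref{thm:main}).

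\bigskip
\noindent\textbf{Main Theorem} (\cite{GTZ})\textbf{.}
\emph{The multibrackets $\frakl^G_n$ make $\Good[2]$ into an $L_\infty[1]$-algebra. The map $\exp_G$ is a bijection from its Maurer--Cartan elements with values in $\calI_\gamma$ onto the regular Poisson structures of rank $2k$ whose leaves are transverse to $G$.}

\bigskip
\paragraph{\bf The argument}
Let $\gamma$ be the two-form that extends $\omega$ and has kernel $G$. We let a vector field $X$ act on $\Omega^\bullet(M)$ as $\iota_X\gamma\wedge\,-\,\iota_{\pr_GX}$. A good multivector field then acts as a multiplication operator plus a derivation, and the whole proof takes place among operators of this kind. It rests on two facts about the differential $\Delta=\rmd-\rmd\gamma\wedge{}$.
\begin{enumerate}
\item The multibrackets are iterated commutators with $\Delta$, taken modulo the operators tangent to $\calF$ (Prop.~\ref{prop:brackets}). Hence they preserve $\Good$, and their Jacobi identities follow from $\Delta^2=0$.
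\item A good bivector field $Z$ amounts to a distribution $D_Z$ complementary to $G$ with a two-form $\sigma_Z$ on it (Prop.~\ref{prop:pairs}). Conjugating $\Delta$ by the exponential of $Z$ shows that $Z$ is Maurer--Cartan iff $D_Z$ is involutive and $\sigma_Z$ is leafwise closed (Prop.~\ref{prop:MC}).
\end{enumerate}
We use only linear algebra, the Cartan identities and the Frobenius theorem. No compactness is needed, and $G$ need not be involutive.

\bigskip
\paragraph{\bf Relation to the literature}
The proof in~\cite{GTZ} first parametrizes all Dirac structures near the graph of $\Pi$. To do so, it transports the Courant algebroid structure of $TM\oplus T^*M$ and invokes~\cite[Lemma~2.6]{FZ}, which relies on Roytenberg's description of Courant algebroids by graded symplectic manifolds~\cite{Roy}. It then isolates the regular Poisson structures by transversality arguments, and shows by a bigrading argument that $\Good$ is a subalgebra. The sequel~\cite{GTZ2} follows the same route. Gualtieri, Matviichuk and Scott~\cite{GMS} simplified the construction of the $L_\infty$-algebra of a Dirac structure, using pure spinors and the $BV_\infty$ formalism; this offers a replacement for one of these steps. Our proof needs none of the steps, because it never considers a deformation that is not regular. For the same reason it says nothing about such deformations, which are not part of the theorem.

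We borrow several ideas. Higher derived brackets are due to Voronov~\cite{Vor}, and we reprove the statement we need. The closest construction to ours is that of Ji~\cite{Ji}, who applied them to derivations of the de Rham algebra in order to deform Lie subalgebroids, and foliations in particular. Conjugates of $\rmd$ by vector-valued one-forms appear in~\cite{BI}. Taking derived brackets of a twisted de Rham differential with the Clifford action on forms is an idea found in~\cite{KS} and~\cite{GMS}. The identification of $TM$ with $G\oplus G^\circ$ behind our action comes, up to a sign, from~\cite{GTZ}, and the pair $(D_Z,\sigma_Z)$ is described in a remark at the end of~\cite[\S2.2]{GTZ}. What we add is that Ji's construction, enlarged by multiplication operators and twisted by $\rmd\gamma$, yields exactly the algebra of~\cite{GTZ} and proves the theorem directly.

\bigskip
\paragraph{\bf Structure of the paper}
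Section~\ref{sec:setup} contains the definitions needed to state the theorem. In Section~\ref{sec:operators} we turn good multivector fields into operators and compute $\exp_G$. In Section~\ref{sec:main} we identify the multibrackets and their Maurer--Cartan elements, and conclude. Appendix~\ref{app:derived} proves Voronov's lemma.

\section{\textsf{Symplectic Foliations and Their Multibrackets}}\label{sec:setup}

In this section we fix notation and recall from~\cite{GTZ} the objects that appear in the theorem.

\subsection{Basic definitions}
For a multivector field $P$ of degree $|P|$ and a two-form $\tau$, we write $P^\sharp\alpha=\iota_\alpha P$ and $\tau^\flat X=\iota_X\tau$. If $\sigma$ is a non-degenerate two-form on a distribution $D$, then $-\sigma^{-1}\in\Gamma(\wedge^2D)$ is the bivector field whose sharp map sends $\sigma^\flat u$ to $-u$, for all $u\in D$. A \emph{symplectic foliation} is a foliation with a leafwise closed, non-degenerate leafwise two-form. It is classical that $(\calF,\omega)\mapsto-\omega^{-1}$ identifies symplectic foliations with regular Poisson structures.

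We denote by $D^\circ$ the annihilator of a distribution $D$, and by $I_D\subset\Omega^\bullet(M)$ the ideal of forms that restrict to zero on $D$. It is generated by $\Gamma(D^\circ)$. By the Frobenius theorem, $D$ is tangent to a foliation iff $\rmd I_D\subset I_D$. In that case, the restriction of a form $\tau$ to $D$ is leafwise closed iff $\rmd\tau\in I_D$.

The following data are fixed from now on.

\medskip
\begin{mdframed}
\begin{itemize}
\item A symplectic foliation $(\calF,\omega)$ of rank $2k$ on $M$, with $\Pi:=-\omega^{-1}$ and $I:=I_{T\calF}$.
\item A splitting $TM=T\calF\oplus G$. We write $X=X_\calF+X_G$ accordingly.
\item The two-form $\gamma$ with kernel $G$ that restricts to $\omega$ on $T\calF$.
\end{itemize}
\end{mdframed}
\medskip

\noindent We identify $\Omega^\bullet(\calF)$ with $\Gamma(\wedge^\bullet G^\circ)$. Then $\Omega^\bullet(M)=\Omega^\bullet(\calF)\oplus I$, and the projection $r\colon\Omega^\bullet(M)\to\Omega^\bullet(\calF)$ is an algebra morphism. For vectors $X$ and covectors $\alpha$ we have
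\begin{equation}\label{eq:inverse}
\Pi^\sharp\gamma^\flat X=-X_\calF,\qquad\gamma^\flat\Pi^\sharp\alpha=-r(\alpha).
\end{equation}

\begin{definition}
A multivector field $P$ is \emph{good} if $\iota_\theta\iota_{\theta'}P=0$ for all $\theta,\theta'\in T^\circ\calF$. Good multivector fields form the graded space
\[
\Good=\Gamma(\wedge^\bullet T\calF)\oplus\Gamma(\wedge^{\bullet-1}T\calF\otimes G).
\]
\end{definition}

\begin{definition}
Let $\calI_\gamma$ be the set of $Z\in\wedge^2TM$ for which $\id+\gamma^\flat Z^\sharp$ is invertible. For $Z\in\calI_\gamma$, the bivector $\exp_G(Z)$ is given by
\begin{equation}\label{eq:exp}
\exp_G(Z)^\sharp=\Pi^\sharp+Z^\sharp(\id+\gamma^\flat Z^\sharp)^{-1}.
\end{equation}
\end{definition}
The last term, the gauge transform of $Z$ by $\gamma$~\cite{SW}, is skew because it also equals $(\id+Z^\sharp\gamma^\flat)^{-1}Z^\sharp$.

\subsection{The multibrackets}
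For $f\in C^\infty(M)$ and $X,Y,W\in\frakX(M)$, put $[X,f]_\gamma=X_G(f)$ and
\begin{align*}
[X,Y]_\gamma&=[X_G,Y_G]-\Pi^\sharp\big(\calL_{X_G}\gamma^\flat Y-\calL_{Y_G}\gamma^\flat X\big),\\
\Upsilon(X,Y,W)&=\gamma(X,[Y_G,W_G])+\gamma(Y,[W_G,X_G])+\gamma(W,[X_G,Y_G]).
\end{align*}
The bracket $[-,-]_\gamma$ extends to multivector fields by the same skew-symmetry and Leibniz rules as the Schouten--Nijenhuis bracket. Contracting the three-form $\Upsilon$ with three multivector fields gives, in local coordinates,
\[
(P^\sharp\wedge Q^\sharp\wedge R^\sharp)\Upsilon=\sum_{i,j,l}\Upsilon(\partial_i,\partial_j,\partial_l)\;\iota_{\rmd x^i}P\wedge\iota_{\rmd x^j}Q\wedge\iota_{\rmd x^l}R.
\]

\begin{definition}\label{def:brackets}
The multibrackets $\frakl_n=\frakl^G_n$ on $\frakX^\bullet(M)$ are zero for $n\geq4$, and
\[
\frakl_1(P)=[\Pi,P]_{\sf SN},\quad\frakl_2(P,Q)=(-1)^{|P|}[P,Q]_\gamma,\quad\frakl_3(P,Q,R)=-(-1)^{|Q|}(P^\sharp\wedge Q^\sharp\wedge R^\sharp)\Upsilon.
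\]
\end{definition}

These maps have degree $1$ on $\frakX^\bullet(M)[2]$, are graded symmetric, and satisfy
\begin{equation}\label{eq:Leibniz}
\frakl_n(\mathbf P,Q\wedge R)=\frakl_n(\mathbf P,Q)\wedge R+(-1)^{|Q|(1+|P_1|+\dots+|P_{n-1}|)}\,Q\wedge\frakl_n(\mathbf P,R),
\end{equation}
where $\mathbf P=(P_1,\dots,P_{n-1})$. For $\frakl_1$ and $\frakl_2$ this restates the rules just mentioned. For $\frakl_3$ it holds because $\Upsilon$ is skew and each $\iota_{\rmd x^i}$ is an odd derivation. On functions and vector fields, the only values that are not zero for degree reasons are, up to permutation,
\begin{equation}\label{eq:values}
\begin{gathered}
\frakl_1(f)=-\Pi^\sharp\rmd f,\qquad\frakl_2(f,X)=-X_G(f),\\
\frakl_1(X)=-\calL_X\Pi,\qquad\frakl_2(X,Y)=-[X,Y]_\gamma,\qquad\frakl_3(X,Y,W)=\Upsilon(X,Y,W).
\end{gathered}
\end{equation}
We assume neither that the $\frakl_n$ preserve $\Good$ nor that they satisfy any Jacobi identity.

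\begin{remark}[The sign of the ternary bracket]
The arXiv text of~\cite{GTZ} prints $\frakl_3$ with the opposite sign. Definition~\ref{def:brackets} agrees with the authors' restatement of their theorem in~\cite[\S1.3]{GTZ2}. If $G$ is involutive, then $\Upsilon=0$ and there is no difference. Otherwise the sign is forced. Indeed, for $X,Y\in\Gamma(G)$ the Jacobi identity on $(X,Y,f)$ reads $\frakl_3(\frakl_1f,X,Y)=[X,Y]_\calF(f)$, and the right hand side equals $+\Upsilon(\frakl_1f,X,Y)$.
\end{remark}

\section{\textsf{Good Multivector Fields as Operators}}\label{sec:operators}

In this section we let good multivector fields act on differential forms, and we express $\exp_G$ in terms of this action. Integrability plays no role yet. Forms are identified with the corresponding left multiplication operators. Operators are graded by parity only, and $[-,-]$ is their graded commutator.

\subsection{The action on differential forms}
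For $X\in\frakX(M)$, put
\[
c(X):=\gamma^\flat X-\iota_{X_G}.
\]
These odd operators anticommute, since $\gamma$ vanishes on $G$. So $c$ extends to a morphism of $C^\infty(M)$-algebras from $\frakX^\bullet(M)$ to the operators on $\Omega^\bullet(M)$, and any two operators in its image have zero graded commutator.

Applying $\gamma^\flat$ to all the legs in $T\calF$ gives an isomorphism
\[
\Good\overset{\sim}{\longrightarrow}\Omega^\bullet(\calF)\oplus\Omega^{\bullet-1}(\calF;G),\qquad P\longmapsto(\beta_P,\eta_P).
\]
By construction, a good multivector field acts as
\[
c(P)=\beta_P-\iota_{\eta_P},
\]
where $\iota_{\alpha\otimes Y}$ is the derivation $\alpha\wedge\iota_Y$. For a good bivector field $Z$, the pair $(\beta_Z,\eta_Z)$ can be read off from
\begin{equation}\label{eq:key}
Z^\sharp\gamma^\flat U=\Pi^\sharp\beta_Z^\flat U-\eta_Z(U),\qquad U\in T\calF.
\end{equation}
To check this, take $Z=V\wedge X$ with $V\in\Gamma(T\calF)$. Then $\beta_Z=\gamma^\flat V\wedge\gamma^\flat X$ and $\eta_Z=\gamma^\flat V\otimes X_G$, and both sides equal $\gamma(U,V)X-\gamma(U,X)V$.

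Let $\frakg$ be the graded Lie algebra of operators $\xi+\delta$, where $\xi$ is a form and $\delta$ is a graded derivation of $\Omega^\bullet(M)$. It is stable under left multiplication by forms. It contains the abelian subalgebra $\fraka:=c(\Good)$, as well as the subalgebra of operators \emph{tangent to $\calF$},
\[
\frakk:=\{\xi+\delta\in\frakg:\ \xi\in I,\ \delta(I)\subset I\}.
\]

\begin{lemma}\label{lem:splitting}
We have $\frakg=\frakk\oplus\fraka$. More precisely, each $A=\xi+\delta\in\frakg$ is congruent modulo $\frakk$ to $c(P)$ for a unique $P=:\sfp(A)\in\Good$, which is determined by
\begin{equation}\label{eq:p}
\beta_P=r(\xi),\qquad\iota_{\eta_P}\theta=-r(\delta\theta)\quad\text{for all }\theta\in\Gamma(T^\circ\calF).
\end{equation}
\end{lemma}

\begin{proof}
A derivation preserves $I$ iff it maps the generators $\theta\in\Gamma(T^\circ\calF)$ into $I$. Hence $A-c(P)\in\frakk$ is equivalent to~\eqref{eq:p}. The map $\theta\mapsto r(\delta\theta)$ is $C^\infty(M)$-linear, because $r(\delta f\wedge\theta)=0$. Since $T^\circ\calF\cong G^*$, equation~\eqref{eq:p} has exactly one solution.
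\end{proof}

For a function $f$, a one-form $\alpha$, a vector field $X$, a form $\xi$ and $A\in\frakg$, equations~\eqref{eq:inverse} and~\eqref{eq:p} give
\begin{equation}\label{eq:prules}
\sfp(f)=f,\qquad\sfp(\alpha)=-\Pi^\sharp\alpha,\qquad\sfp(\iota_X)=-X_G,\qquad\sfp(\xi\wedge A)=\sfp(\xi)\wedge\sfp(A).
\end{equation}

\subsection{Distributions with a two-form}
To a good bivector field $Z$ we attach
\[
D_Z:=\{U+\eta_Z(U):U\in T\calF\},\qquad\sigma_Z:=(\gamma-\beta_Z)|_{D_Z}.
\]

\begin{proposition}\label{prop:pairs}
\begin{enumerate}
\item The map $Z\mapsto(D_Z,\sigma_Z)$ is a bijection from $\frakX^2_\calF(M)$ onto the set of pairs consisting of a complement $D$ to $G$ and a two-form on $D$.
\item $Z$ takes values in $\calI_\gamma$ iff $\sigma_Z$ is non-degenerate, and then $\exp_G(Z)=-\sigma_Z^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The complements to $G$ are the graphs of the bundle maps $T\calF\to G$. For each complement $D$, restriction is an isomorphism $\wedge^2G^\circ\to\wedge^2D^*$.

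(2) Put $\tau=\gamma-\beta_Z$ and $S=\id+\gamma^\flat Z^\sharp$. The map $S$ preserves $G^\circ=\gamma^\flat(T\calF)$ and induces the identity on $T^*M/G^\circ$. By~\eqref{eq:key} and~\eqref{eq:inverse}, we have $S\gamma^\flat U=\tau^\flat U$ for $U\in T\calF$. So $S$ is invertible iff $\tau$ is non-degenerate on $T\calF$. Since $\tau^\flat$ vanishes on $G$, this holds iff $\sigma_Z$ is non-degenerate.

In that case let $\widetilde\Pi=\exp_G(Z)$. By~\eqref{eq:exp} and~\eqref{eq:inverse},
\[
\widetilde\Pi^\sharp S=\Pi^\sharp+\Pi^\sharp\gamma^\flat Z^\sharp+Z^\sharp=\Pi^\sharp+\pr_GZ^\sharp.
\]
The right hand side vanishes on $T^\circ\calF$, because $Z$ is good. By~\eqref{eq:key}, it sends $\gamma^\flat U$ to $-u$, where $u=U+\eta_Z(U)$. Hence $\im\widetilde\Pi^\sharp=D_Z$, and $\widetilde\Pi^\sharp\tau^\flat u=\widetilde\Pi^\sharp S\gamma^\flat U=-u$ for all $u\in D_Z$.
\end{proof}

\section{\textsf{The Deformation Algebra and Its Maurer--Cartan Elements}}\label{sec:main}

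We now bring in integrability, through the odd operator
\[
\Delta:=\rmd-\rmd\gamma\in\frakg,\qquad\Delta\xi=\rmd\xi-\rmd\gamma\wedge\xi.
\]
It squares to zero. It lies in $\frakk$, since $T\calF$ is involutive and $\omega$ is leafwise closed. We show in \S\ref{subsec:brackets} that $\Delta$ generates the multibrackets, and we deduce the theorem in \S\ref{subsec:MC}.

\subsection{The multibrackets as commutators}\label{subsec:brackets}

\begin{proposition}\label{prop:brackets}
For all $n\geq1$ and $P_1,\dots,P_n\in\Good$,
\begin{equation}\label{eq:derived}
\frakl_n(P_1,\dots,P_n)=\sfp\,[\dots[[\Delta,c(P_1)],c(P_2)],\dots,c(P_n)].
\end{equation}
Consequently the $\frakl_n$ preserve $\Good$, and $(\Good[2],\{\frakl_n\})$ is an $L_\infty[1]$-algebra.
\end{proposition}

\begin{proof}
The second assertion follows from~\eqref{eq:derived} and Lemma~\ref{lem:Voronov}, applied to the splitting $\frakg=\frakk\oplus\fraka$. Denote by $\lambda_n$ the right hand side of~\eqref{eq:derived}. It is graded symmetric because $\fraka$ is abelian.

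\smallskip
\emph{Step 1: reduction to functions and vector fields.}
Let $A\in\frakg$ be the commutator of $\Delta$ with the first $n-1$ operators in~\eqref{eq:derived}. For $V\in\Gamma(T\calF)$ and $R\in\Good$,
\[
[A,c(V\wedge R)]=[A,c(V)]\,c(R)+(-1)^{|A|}c(V)\,[A,c(R)].
\]
Both $c(V)$ and $[A,c(V)]$ are forms. Applying $\sfp$ and the last rule in~\eqref{eq:prules}, we see that $\lambda_n$ obeys the Leibniz rule~\eqref{eq:Leibniz} on the product $V\wedge R$. Every good multivector field of degree at least $2$ is a finite sum of such products. By symmetry and induction on the total degree, it therefore suffices to compare $\lambda_n$ with $\frakl_n$ on functions and vector fields, that is, with the list~\eqref{eq:values}.

\smallskip
\emph{Step 2: one argument is a function.}
By symmetry, we may place it first. We have
\[
[\Delta,f]=\rmd f,\qquad[\rmd f,g]=0,\qquad[\rmd f,c(X)]=-X_G(f),
\]
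for any function $g$, and functions commute with $\fraka$. So $\lambda_1(f)=-\Pi^\sharp\rmd f$ and $\lambda_2(f,X)=-X_G(f)$, and all other values are zero, as required.

\smallskip
\emph{Step 3: one vector field.}
By Cartan's formula,
\begin{equation}\label{eq:one}
[\Delta,c(X)]=\rmd(\gamma^\flat X)+\iota_{X_G}\rmd\gamma-\calL_{X_G}
=(\calL_X\gamma-\calL_X)+(\calL_{X_\calF}-\iota_{X_\calF}\rmd\gamma).
\end{equation}
The last parenthesis lies in $\frakk$, since $\rmd\gamma\in I$ and both $\rmd$ and $\iota_{X_\calF}$ preserve $I$. So we must show that $Z:=-\calL_X\Pi$ equals $\sfp(\calL_X\gamma-\calL_X)$. We have
\[
Z^\sharp\alpha=\Pi^\sharp\calL_X\alpha-[X,\Pi^\sharp\alpha].
\]
Taking $\alpha\in\Gamma(T^\circ\calF)$ shows that $Z$ is good. Taking $\alpha=\gamma^\flat U$ with $U\in\Gamma(T\calF)$ gives
\[
Z^\sharp\gamma^\flat U=\Pi^\sharp(\iota_U\calL_X\gamma)+[X,U]_G.
\]
Comparing with~\eqref{eq:key}, we get $\beta_Z=r(\calL_X\gamma)$ and $\eta_Z(U)=-[X,U]_G$. The latter means that $\iota_{\eta_Z}\theta=r(\calL_X\theta)$ for $\theta\in\Gamma(T^\circ\calF)$. These are the conditions~\eqref{eq:p}, so $\lambda_1(X)=-\calL_X\Pi$.

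\smallskip
\emph{Step 4: several vector fields.}
Put $N=[X_G,Y_G]$ and $\mu=\calL_{X_G}\gamma^\flat Y-\calL_{Y_G}\gamma^\flat X$, so that $[X,Y]_\gamma=N-\Pi^\sharp\mu$. Since $\gamma$ vanishes on $G$, we have $\iota_{Y_G}\rmd(\gamma^\flat X)=\calL_{Y_G}\gamma^\flat X$ and $\iota_{Y_G}\iota_{X_G}\rmd\gamma=\iota_{Y_G}\calL_{X_G}\gamma=-\gamma^\flat N$. The middle expression in~\eqref{eq:one} therefore yields
\[
[[\Delta,c(X)],c(Y)]=\iota_{Y_G}\big(\rmd(\gamma^\flat X)+\iota_{X_G}\rmd\gamma\big)-\calL_{X_G}\gamma^\flat Y+\iota_N=\iota_N-\gamma^\flat N-\mu.
\]
By~\eqref{eq:prules}, we obtain $\lambda_2(X,Y)=-N_G-N_\calF+\Pi^\sharp\mu=-[X,Y]_\gamma$. One more commutator gives
\begin{align*}
[\iota_N-\gamma^\flat N-\mu,\,c(W)]&=\gamma(W,N)+\mu(W_G)\\
&=\gamma(W,[X_G,Y_G])-\gamma(Y,[X_G,W_G])+\gamma(X,[Y_G,W_G])=\Upsilon(X,Y,W).
\end{align*}
This is a function. So it equals $\lambda_3(X,Y,W)$, and all further commutators vanish.
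\end{proof}

\subsection{The Maurer--Cartan equation}\label{subsec:MC}

\begin{proposition}\label{prop:MC}
A good bivector field $Z$ is a Maurer--Cartan element of $(\Good[2],\{\frakl_n\})$ iff $D_Z$ is tangent to a foliation and $\sigma_Z$ is leafwise closed.
\end{proposition}

\begin{proof}
Write $a=c(Z)=\beta-\iota_\eta$. The operators $\beta$ and $\iota_\eta$ are even and nilpotent, and they commute. Expanding $e^{-a}\Delta e^a$ as a finite sum of iterated commutators and using~\eqref{eq:derived}, we get
\[
\sfp(e^{-a}\Delta e^a)=\frakl_1(Z)+\tfrac12\frakl_2(Z,Z)+\tfrac16\frakl_3(Z,Z,Z).
\]
So $Z$ is Maurer--Cartan iff $e^{-a}\Delta e^a\in\frakk$.

Now $e^a=e^\beta\Phi$, where $\Phi=e^{-\iota_\eta}$ is an automorphism of the algebra $\Omega^\bullet(M)$. It fixes functions and sends a one-form $\alpha$ to $\alpha-\alpha\circ\eta$. Hence $\Phi$ is the pullback by the bundle automorphism $X\mapsto X-\eta(X_\calF)$ of $TM$. This automorphism maps $D_Z$ onto $T\calF$, so $\Phi(I)=I_{D_Z}$. With $\tau=\gamma-\beta$ we have $e^{-\beta}\Delta e^\beta=\rmd-\rmd\tau$, and therefore
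\[
e^{-a}\Delta e^a=\Phi^{-1}\circ\rmd\circ\Phi-\Phi^{-1}(\rmd\tau).
\]
The first term is a derivation and the second is a form. So this operator lies in $\frakk$ iff $\rmd I_{D_Z}\subset I_{D_Z}$ and $\rmd\tau\in I_{D_Z}$. These are the two conditions in the statement.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $(\calF,\omega)$ be a symplectic foliation of rank $2k$ on $M$, and let $G$ be any complement to $T\calF$. Then $(\Good[2],\{\frakl^G_n\})$ is an $L_\infty[1]$-algebra, and the equation $\exp_G(Z)=-\widetilde\omega^{-1}$ defines a bijection between
\begin{enumerate}
\item its Maurer--Cartan elements $Z$ that take values in $\calI_\gamma$, and
\item the symplectic foliations $(\widetilde\calF,\widetilde\omega)$ of rank $2k$ on $M$ with $T\widetilde\calF\pitchfork G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:brackets}. A distribution of rank $2k$ is transverse to $G$ iff it is a complement to $G$. So, by Proposition~\ref{prop:pairs}, the map $Z\mapsto(D_Z,\sigma_Z)$ identifies good bivector fields with values in $\calI_\gamma$ with rank $2k$ distributions transverse to $G$ carrying a non-degenerate two-form, and $\exp_G(Z)=-\sigma_Z^{-1}$. By Proposition~\ref{prop:MC}, the pair $(D_Z,\sigma_Z)$ is a symplectic foliation exactly when $Z$ is Maurer--Cartan.
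\end{proof}

\appendix

\section{Higher Derived Brackets}\label{app:derived}

For completeness we prove the one algebraic fact used above, which is due to Voronov~\cite{Vor}.

Given homogeneous elements $a_1,\dots,a_n$ and a subset $J\subset\{1,\dots,n\}$, write $a_J$ for the corresponding ordered subtuple and $|a_J|$ for its total parity. Let $K$ always denote the complement of $J$, and let $\epsilon(J,K)$ be the Koszul sign of the reordering $(a_J,a_K)$. An \emph{$L_\infty[1]$-algebra} is a graded vector space with graded symmetric multibrackets $m=\{m_n\}_{n\geq1}$ of degree $1$ that satisfy the Jacobi identities
\begin{equation}\label{eq:Jacobi}
\sum_{J\neq\emptyset}\epsilon(J,K)\,m(m(a_J),a_K)=0.
\end{equation}
These identities involve only the parities of the $a_i$. A \emph{Maurer--Cartan element} is an element $a$ of degree $0$ with $\sum_n\frac1{n!}m_n(a,\dots,a)=0$.

\begin{lemma}[\cite{Vor}]\label{lem:Voronov}
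Let $\frakg=\frakk\oplus\fraka$ be a splitting of a $\mathbb Z_2$-graded Lie algebra into graded subalgebras, with $\fraka$ abelian, and let $\sfq$ be the projection onto $\fraka$. If $\Delta\in\frakk$ is odd and $[\Delta,\Delta]=0$, then the maps
\[
m_n(a_1,\dots,a_n)=\sfq\,[\dots[\Delta,a_1],\dots,a_n],\qquad a_i\in\fraka,
\]
are graded symmetric and satisfy~\eqref{eq:Jacobi}.
\end{lemma}

\begin{proof}
Symmetry holds because $\fraka$ is abelian. Write $\Delta_J$ for the iterated bracket of $\Delta$ with $a_J$, so that $m(a_J)=\sfq\Delta_J$ and $m(a_\emptyset):=\sfq\Delta=0$. Bracketing $[\Delta,\Delta]=0$ successively with $a_1,\dots,a_n$ gives
\[
\sum_J\epsilon(J,K)(-1)^{|a_J|}[\Delta_J,\Delta_K]=0.
\]
For $x,y\in\frakg$ we have $\sfq[x-\sfq x,y-\sfq y]=0$ and $[\sfq x,\sfq y]=0$, whence $\sfq[x,y]=\sfq[\sfq x,y]+\sfq[x,\sfq y]$. Together with the symmetry of $m$, this yields
\[
(-1)^{|a_J|}\,\sfq[\Delta_J,\Delta_K]=m(m(a_J),a_K)+(-1)^{|a_J||a_K|}\,m(m(a_K),a_J).
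\]
Since $\epsilon(J,K)(-1)^{|a_J||a_K|}=\epsilon(K,J)$, applying $\sfq$ to the sum above gives twice the left hand side of~\eqref{eq:Jacobi}.
\end{proof}

\end{document}
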